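# The generalized H-theorem as a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav's generalized H-theorem says that a convex functional of several functions, all evolving under one Markov chain, cannot increase. We prove it by adjoining the summand of the functional as one more function and letting the chain move it too. Its total is conserved, and it stays above the true summand. The proof uses only the two-point definition of convexity and the fact that transition probabilities are nonnegative and sum to one. It extends to infinite state spaces without Jensen's inequality or any separation theorem.

## 1. The theorem

Let $P(y|x)$ be transition probabilities on a finite set $\mathcal X$. For a function $f$ on $\mathcal X$, write
$$(fP)(y)=\sum_x f(x)P(y|x).$$
Let $Q:\mathbb R^k\to(-\infty,+\infty]$ be convex, meaning that $\{(r,z)\in\mathbb R^k\times\mathbb R: z\ge Q(r)\}$ is a convex set. A convex function defined on a convex subset of $\mathbb R^k$ is extended by $+\infty$. No continuity is assumed.

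**Theorem 1** (Merhav [1, Theorem 1]). *Let $\mu_t^0,\dots,\mu_t^k$ be real functions on $\mathcal X$ with $\mu^i_{t+1}=\mu^i_tP$ and $\mu_t^0>0$ for all $t$. Then*
$$V(t)=\sum_x \mu_t^0(x)\,Q\!\left(\frac{\mu^1_t(x)}{\mu^0_t(x)},\dots,\frac{\mu^k_t(x)}{\mu^0_t(x)}\right)$$
*is non-increasing in $t$.*

The functions need not be normalized, and $\mu_t^1,\dots,\mu_t^k$ may change sign. We write $\mu_t=(\mu^0_t,\dots,\mu^k_t)$.

## 2. Known proofs and what is new

For $k=1$ and probability distributions, Theorem 1 is the monotonicity of $f$-divergences, due to Csiszár, Morimoto, and Ali and Silvey [2–4]. Multivariate versions are due to Zakai and Ziv [5] and to Györfi and Nemetz [6]. The main known routes are the following.

1. **Merhav's proof** [1] chooses a stationary distribution and forms the reversed chain. It proves that the perspective $\tilde Q(m,u)=mQ(u/m)$ is convex, and applies Jensen's inequality to $\tilde Q$.

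2. **The direct Jensen proof** forms the posterior weights $\mu_t^0(x)P(y|x)/\mu^0_{t+1}(y)$. It checks that they average the old ratios to the new ones, and applies Jensen's inequality. On general spaces it uses the conditional Jensen inequality; see [10, Theorem 5.18].

3. **The sublinearity proof** is the shortest I know. It shows that $\tilde Q$ is homogeneous and subadditive, and then moves $\tilde Q$ through the recursion; see Dahl [7] and Moein, Pereira and Plosker [8, §§2–3]. On general spaces, [8] adds an integral Jensen inequality and an approximation by integral operators. The recent proof of Sayer and Williamson [9, Theorem 7] adds a Jensen inequality for perspectives and the representation of a divergence as a supremum over finite partitions.

4. **The dual proof** writes a lower semicontinuous $Q$ as a supremum of affine functions. This requires a separation theorem.

**What is new** is the proof, which treats the summand of $V$ as an extra conserved function. It has no stationary distribution, reversed chain or posterior weights. It needs no lemma on perspectives and cites no inequality. Convexity enters once, in a one-line identity about an arbitrary convex set.

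**Credit and scope.** The cone over an epigraph is a textbook construction [11], and lifting points to the graph of $Q$ is the idea behind the classical centre-of-mass proof of Jensen's inequality. Our proof is a geometric counterpart of route 3, since our cone, apart from its vertex, is the epigraph of $\tilde Q$. On a finite space the gain over route 3 is therefore modest: a vector identity replaces the lemma on $\tilde Q$, and the dynamical step is purely linear. On infinite spaces the gain is larger, because the auxiliary theorems listed in route 3 all become unnecessary (Section 5).

## 3. Proof of Theorem 1

Let $K\subset\mathbb R^{k+2}$ consist of the nonnegative multiples of points of the convex set $C=\{(1,r,z):z\ge Q(r)\}$. For $m>0$, this definition says
$$(m,u,h)\in K\iff m\,Q(u/m)\le h. \tag{1}$$
The cone $K$ is closed under addition, because for $p,q\in C$ and $a,b>0$,
$$ap+bq=(a+b)\Big(\tfrac a{a+b}\,p+\tfrac b{a+b}\,q\Big).$$

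We may assume $V(t)<\infty$. Let $h(x)$ be the $x$-th term of $V(t)$. By (1), each vector $(\mu_t(x),h(x))$ lies in $K$. Hence so does
$$\sum_x P(y|x)\,\big(\mu_t(x),h(x)\big)=\big(\mu_{t+1}(y),(hP)(y)\big). \tag{2}$$
By (1) again, the $y$-th term of $V(t+1)$ is at most $(hP)(y)$. Since $\sum_yP(y|x)=1$,
$$V(t+1)\le\sum_y (hP)(y)=\sum_x h(x)=V(t).\qquad\blacksquare$$

## 4. Remarks

**Both facts used are special cases of the theorem.** With $k=1$ and $Q(r)=\pm r$, Theorem 1 says that $P$ conserves totals.

Next take $n$ states, $P(y|x)=1/n$, and $\mu_t(x)=\lambda_x(1,r_x)$, where the $\lambda_x>0$ sum to one. Then Theorem 1 reads
$$Q\Big(\sum_x\lambda_xr_x\Big)\le\sum_x\lambda_xQ(r_x).$$
For $n=2$ this is the definition of convexity. For general $n$ it is Jensen's inequality, which routes 1 and 2 take as an input and which here is a consequence.

**Transient states are covered.** The argument in [1] divides by a stationary distribution, so as written it needs a strictly positive one. The hypotheses do not supply this. If $P(1|1)=P(2|1)=\tfrac12$ and $P(2|2)=1$, then a positive $\mu^0_t$ stays positive, but the only stationary distribution is $(0,1)$. Section 3 has no such restriction. It also allows $P$ to depend on $t$, and to act between different finite sets.

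**Continuous time is covered.** The master equation is $\dot\mu^i_t=\mu^i_tG$, where $G$ has nonnegative off-diagonal entries and zero row sums. Thus $\mu^i_{t+\tau}=\mu^i_te^{\tau G}$. For $\tau\ge0$ and large $c$, the formula
$$e^{\tau G}=e^{-c\tau}e^{\tau(G+cI)}$$
shows that $e^{\tau G}$ has nonnegative entries. Its rows sum to one because $G\mathbf 1=0$. Section 3 with $P=e^{\tau G}$ gives $V(t+\tau)\le V(t)$.

## 5. The same proof on infinite state spaces

Theorem 1 is now fully proved. This section shows that the argument stays elementary in the settings where the known proofs use additional theorems. The only new issue is whether the sum (2) remains in the cone when it becomes a series or an integral.

### 5.1 Countable spaces and arbitrary convex $Q$

The cone $K$ need not be closed, so we cannot simply pass to a limit. Instead we absorb the tail of the series into finitely many of its terms.

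**Lemma 2.** *If $s=\sum_{n\ge1}v_n$ converges in $\mathbb R^d$, then $s$ is a finite linear combination of the $v_n$ with positive coefficients.*

*Proof.* Let $L$ be the span of all the terms, and choose a finite set $J$ such that $(v_j)_{j\in J}$ is a basis of $L$. Since $L$ is closed, every tail of the series lies in $L$, so
$$s-\sum_{n\le N}v_n=\sum_{j\in J}\varepsilon_j(N)\,v_j$$
for unique real numbers $\varepsilon_j(N)$. The tails tend to zero, and hence so do these coordinates. Choose $N$ so large that $J\subset\{1,\dots,N\}$ and all $|\varepsilon_j(N)|<1$. Then
$$s=\sum_{j\in J}\big(1+\varepsilon_j(N)\big)v_j+\sum_{n\le N,\ n\notin J}v_n.\qquad\blacksquare$$

That convex subsets of $\mathbb R^d$ contain their countable convex combinations is classical [12]. It is usually proved with a supporting hyperplane, as in [13, Lemma 7.1]. The argument above avoids this, though it may well be folklore.

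**Theorem 3.** *In Theorem 1, let $\mathcal X$ be countable, and assume that the series in the recursion converge absolutely. If the positive terms of $V(t)$ have a finite sum, then so do those of $V(t+1)$, and $V(t+1)\le V(t)$ in $[-\infty,\infty)$.*

In the excluded case, $V(t)$ is $+\infty$ or undefined.

*Proof.* Let $g_t(x)$ be the $x$-th term of $V(t)$, and let $h\ge g_t$ be absolutely summable. Since
$$\sum_{x,y}|h(x)|P(y|x)=\sum_x|h(x)|<\infty,$$
the function $hP$ is well defined and absolutely summable, with the same total as $h$.

The series (2) converges and its terms lie in $K$. By Lemma 2, its sum lies in $K$. So $g_{t+1}\le hP$ by (1). Hence the positive terms of $V(t+1)$ have a finite sum, and $V(t+1)\le\sum_xh(x)$.

Now take $h=g_t$ on the first $n$ states and $h=\max(g_t,0)$ on the others. Then $\sum_xh(x)\to V(t)$ as $n\to\infty$. $\blacksquare$

This includes functions that are not lower semicontinuous, to which route 4 does not apply directly. An example on $[0,\infty)$ is $Q(0)=0$ and $Q(r)=-1$ for $r>0$.

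### 5.2 General measure spaces

Here one customarily replaces $\tilde Q$ by its lower semicontinuous closure, which also assigns a value where the reference density vanishes. So let $\varphi:\mathbb R^d\to(-\infty,+\infty]$ be lower semicontinuous, convex and positively homogeneous, with $\varphi(0)=0$. Its epigraph
$$K_\varphi=\{(w,h)\in\mathbb R^d\times\mathbb R:\varphi(w)\le h\}$$
is a closed convex cone.

**Theorem 4.** *Let $T:L^1(\lambda)\to L^1(\nu)$ be linear, positive and integral-preserving, and let it act coordinatewise on vector functions. For every $F\in L^1(\lambda;\mathbb R^d)$,*
$$\int\varphi(TF)\,d\nu\le\int\varphi(F)\,d\lambda .$$

Results of this form are known; see [8, §3], and [14] for pointwise convexity inequalities for positive operators. Our interest is in the proof.

*Proof.* By lower semicontinuity, $\varphi$ is bounded below on the unit sphere. So $\varphi(w)\ge-c|w|$ for some $c\ge 0$, and both integrals exist in $(-\infty,+\infty]$. We may therefore assume that $h=\varphi(F)$ is integrable. Then $W=(F,h)$ is integrable and, after a change on a null set, takes values in $K_\varphi$. It suffices to show that $TW\in K_\varphi$ almost everywhere, for then
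$$\int\varphi(TF)\,d\nu\le\int Th\,d\nu=\int h\,d\lambda.$$

Choose a dense sequence $v_0=0,v_1,v_2,\dots$ in $K_\varphi$. Let $W_n(x)$ be the point nearest to $W(x)$ among $v_0,\dots,v_n$, with ties broken by the smallest index. Then $W_n\to W$ pointwise and $|W_n-W|\le|W|$. So the $W_n$ are integrable simple functions, and $W_n\to W$ in $L^1$.

Summing over the finitely many nonzero values $v$ of $W_n$, and using the positivity of $T$, we get
$$TW_n=\sum_v\big(T\mathbf 1_{\{W_n=v\}}\big)\,v\in K_\varphi\quad\text{almost everywhere.}$$
For scalar $f$ we have $\|Tf\|_1\le\int Tf^+\,d\nu+\int Tf^-\,d\nu=\|f\|_1$. Hence $TW_n\to TW$ in $L^1$, and a subsequence converges almost everywhere. Since $K_\varphi$ is closed, $TW\in K_\varphi$ almost everywhere. $\blacksquare$

To recover the general data processing inequality [9, Theorem 7], let $P_0,P_1$ be probability measures and let $M$ be a Markov kernel between arbitrary measurable spaces. Put
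$$\lambda=P_0+P_1,\qquad \nu=\lambda M,\qquad Tf=\frac{d\big((f\lambda)M\big)}{d\nu}.$$
The derivative exists because $\nu(B)=0$ forces $M(B|x)=0$ for $\lambda$-almost every $x$. The operator $T$ is linear, positive and integral-preserving. Apply Theorem 4 with $F=(dP_0/d\lambda,\,dP_1/d\lambda)$, and with $\varphi$ the closed perspective that defines the divergence. The two integrals are then the divergences after and before applying $M$.
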